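\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notn}{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gk}{\operatorname{GKdim}}
\newcommand{\Tdeg}{\operatorname{Tdeg}}
\newcommand{\oqmn}{\mathcal{O}_q(M_{m,n})}
\newcommand{\oqtwo}{\mathcal{O}_q(M_{2,n})}

\begin{document}

\title{Primitive ideals in quantum algebras and the symmetries of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bell, Launois and Nguyen that the algebra of $2\times n$ quantum matrices has $(3^{n+1}-2^{n+1}+(-1)^{n+1}+2)/4$ torus-invariant primitive ideals. Each column of a Cauchon diagram acts on the plane as a symmetry of a square, and the diagram gives a primitive ideal exactly when the product of these symmetries does not have $-1$ as an eigenvalue. The count then depends only on the last one or two columns that are not entirely black. We also reprove the criterion for primitivity on which the count rests, together with the evenness of the Gelfand-Kirillov dimension of primitive factors of uniparameter CGL extensions.
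\end{abstract}

\section*{Introduction}

The subject of this paper is the algebra $\oqmn$ of generic quantum matrices, with its action of the torus $\hc=(\K^*)^{m+n}$. By the stratification theory of Goodearl and Letzter \cite{GL,BG}, only finitely many prime ideals of this algebra are $\hc$-invariant. Cauchon \cite{C1,C2} indexed these $\hc$-primes by certain black and white grids, now called Cauchon diagrams. Bell, Launois and Nguyen \cite{BLN} showed that an $\hc$-prime is primitive exactly when a skew-symmetric matrix attached to its diagram is invertible, and deduced that $\oqtwo$ has
$$\frac{3^{n+1}-2^{n+1}+(-1)^{n+1}+2}{4}$$
primitive $\hc$-primes. Our main purpose is to give a simpler proof of this formula.

The original proof expands a Pfaffian over perfect matchings, computes their signs by counting inversions, evaluates the resulting binomial sums, and ends with a count in four parity cases. Two more general methods were found later. Bell, Launois and Lutley \cite{BLL} treated diagrams as words in their columns, and reached the $3\times n$ case through Pfaffians, representations of a finite group and automata. Bell, Casteels and Launois \cite{BCL} found a generating function for all $m$ and $n$. They attach a permutation to each diagram by means of pipe dreams, and compare the kernel of the skew-symmetric matrix with the $(-1)$-eigenspace of this permutation by constructing an injection in each direction. Their enumeration then uses the bijection between Cauchon diagrams and restricted permutations, the exponential formula, and the generating function of the poly-Bernoulli numbers. The kernel theorem extends to quantum Schubert cells \cite{BCL2}.

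The proof given here has two steps. First, one change of variables turns the equations of the kernel into a recurrence $v_j=v_{j-1}g_j$ in $\Q^2$, with boundary condition $v_n=-v_0$. The matrix $g_j$ depends only on the colours in column $j$, and is the identity, a reflection or a quarter turn. Second, a diagram of even length without black columns has exactly one primitive extension by one column with white lower square, and exactly one by two such columns. Apart from a single exceptional diagram in each even length, this accounts for every primitive diagram without black columns. No Pfaffians, pipe dreams or generating functions are needed.

Several ingredients come from the work just described. The removal of black columns is from \cite{BLN}, and reading a diagram as a word is from \cite{BLL}. Lemma \ref{transfer} is a two-row counterpart of the kernel theorem of \cite{BCL}, whose proof also contains signed partial sums like ours. What we add is the use of these sums as coordinates, which makes the lemma immediate, and the count by final columns. We do not reprove the enumeration for general $m$.

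Section 1 derives the criterion for primitivity from the theorems of Goodearl--Letzter and Cauchon, which also underlie the earlier proofs. The same argument leads quickly to the other principal result of \cite{BLN}, on even Gelfand-Kirillov dimension. We include it in Section \ref{secGK}, which is not needed afterwards. Section 2 contains the enumeration. No result of \cite{BLN,BLL,BCL,BCL2} is used in our proofs.

The following conventions apply throughout.
\\$\bullet$ $\K$ is a field, and $q\in\K^*$ is not a root of unity.
\\$\bullet$ $\Frac(S)$ is the Goldie quotient ring of a prime noetherian ring $S$.
\\$\bullet$ The empty matrix is invertible, and an empty product of matrices is the identity.

\section{Primitive factors of CGL extensions.}

In this section we compare the prime factors of a CGL extension with quantum tori, and read off primitivity and dimension from a skew-symmetric integer matrix.

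\subsection{The theorems of Goodearl--Letzter and Cauchon.}

\begin{defn}[\cite{LLR}]
An iterated Ore extension $R=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N]$, with a rational action of a $\K$-torus $H$ by automorphisms, is a \emph{CGL extension} if:
\begin{enumerate}
\item each $X_i$ is an $H$-eigenvector, and the character of $X_1$ takes infinitely many values;
\item for $j\ge2$, the map $\delta_j$ is locally nilpotent, and $\sigma_j\delta_j=q_j\delta_j\sigma_j$ for some $q_j\in\K^*$ that is not a root of unity;
\item for $j\ge2$, some element of $H$ multiplies $X_j$ by $q_j$ and agrees with $\sigma_j$ on $X_1,\dots,X_{j-1}$.
\end{enumerate}
It is \emph{uniparameter} if there is a skew-symmetric integer matrix $(a_{ij})$ with $\sigma_j(X_i)=q^{a_{ji}}X_i$ whenever $i<j$.
\end{defn}

For the rest of this section, $R$ is a uniparameter CGL extension.

\begin{notn}
For $w\subseteq\{1,\dots,N\}$, we write $A_w$ for the matrix $(a_{ij})_{i,j\notin w}$. We write $T_w$ for the quantum torus with generators $t_i^{\pm1}$ ($i\notin w$) and relations $t_it_j=q^{a_{ij}}t_jt_i$.
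\end{notn}

We quote two results. The first is part of the Dixmier-Moeglin equivalence.

\begin{thm}[Goodearl--Letzter {\cite{GL}, \cite[Theorem II.8.4]{BG}}]\label{DME}
A prime ideal $P$ of $R$ is primitive if and only if the centre of $\Frac(R/P)$ is algebraic over $\K$.
\end{thm}

\begin{thm}[Cauchon {\cite[Th\'eor\`emes 5.4.1 and 5.5.2, Lemme 5.5.8]{C1}}]\label{cauchon}
The deleting-derivations algorithm assigns to each prime ideal $P$ of $R$ a subset $w$ and a prime ideal $Q$ of $T_w$, with inclusions of $\K$-algebras
$$R/P\ \subseteq\ T_w/Q\ \subseteq\ \Frac(R/P).$$
For each subset $w$ that occurs, exactly one $H$-invariant prime $J_w$ is assigned to $w$, and for this prime $Q=0$.
\end{thm}

\subsection{A criterion for primitivity.}

The next argument is the standard analysis of a quantum torus over its centre; compare \cite{MP}.

\begin{prop}\label{split}
Let $P$, $w$ and $Q$ be as in Theorem \ref{cauchon}, and let $r$ be the rank of $A_w$.
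\begin{enumerate}
\item If $P$ is primitive, then $T_w/Q\cong D\otimes_\K T'$, where $D$ is a finite field extension of $\K$ and $T'$ is a quantum torus in $r$ variables.
\item The ideal $J_w$ is primitive if and only if $A_w$ is invertible over $\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d$ be the size of $A_w$. The kernel of $A_w$ is a direct summand of $\Z^d$. A monomial change of generators therefore gives $T_w=Z\otimes T'$, where $Z$ is a commutative Laurent polynomial ring in $d-r$ variables, and $T'$ is a quantum torus in $u_1,\dots,u_r$ whose matrix of exponents is nonsingular.

Let $E$ be a commutative $\K$-algebra. Since $q$ is not a root of unity, the simultaneous eigenspaces for conjugation by the $u_i$ on $E\otimes T'$ are the spaces $Eu^a$ with $a\in\Z^r$. Hence $E\otimes T'$ has centre $E$, and each of its ideals is generated by an ideal of $E$.

Taking $E=Z$ gives $T_w/Q=D\otimes T'$, where $D=Z/(Q\cap Z)$ is a domain. Taking $E=\Frac(D)$ gives a simple ring $E\otimes T'$ with quotient ring $\Frac(R/P)$. If $z$ is central in this quotient ring, then $\{x\in E\otimes T' : zx\in E\otimes T'\}$ is a nonzero ideal, so it contains $1$. Thus the centre of $\Frac(R/P)$ is $\Frac(D)$.

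By Theorem \ref{DME}, $P$ is primitive if and only if the finitely generated domain $D$ is algebraic over $\K$, that is, a finite field extension. For $P=J_w$ we have $D=Z$, and the condition becomes $d=r$.
\end{proof}

\subsection{Gelfand-Kirillov dimension.}\label{secGK}

The Gelfand-Kirillov transcendence degree of a domain $S$ is
$$\Tdeg(S)=\sup_V\ \inf_{0\ne b\in S}\ \limsup_{k\to\infty}\frac{\log\dim (bV)^k}{\log k},$$
where $V$ ranges over the finite-dimensional subspaces containing $1$. Fixing $b=1$ gives $\gk(S)$ instead. Following Zhang \cite{Z}, one calls $S$ \emph{$\Tdeg$-stable} if $\gk(S)=\Tdeg(S)=\Tdeg(S')$ for every Ore localisation $S'$ of $S$. The theorem below is \cite[Theorem 1.6]{BLN}. Its proof applies the leading-term method of \cite{Z} directly.

\begin{thm}
If $P$ is a primitive ideal of $R$, then $R/P$ is $\Tdeg$-stable and $\gk(R/P)$ is even.
\end{thm}

\begin{proof}
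By Proposition \ref{split}, the algebra $S=R/P$ satisfies $S\subseteq D\otimes T'\subseteq\Frac(S)$. Here $r$ is even, being the rank of a skew-symmetric matrix. Since $D$ is finite-dimensional, $\dim V^k=O(k^r)$ for each finite-dimensional $V\subseteq D\otimes T'$. Hence $\Tdeg(S)\le\gk(S)\le r$, and it suffices to show that $\Tdeg(S')=r$ whenever $S\subseteq S'\subseteq\Frac(S)$.

Any finite-dimensional $V\subseteq S'$ satisfies $bV\subseteq S$ for some nonzero $b\in S$, so $\Tdeg(S')\le r$.

For the reverse inequality, let the degree of a nonzero element of $D\otimes T'$ be its lexicographically largest exponent in $u_1,\dots,u_r$. Degrees add under multiplication, so they extend to nonzero fractions. Clearing denominators shows that fractions of distinct degrees are linearly independent. Choose a nonzero $c\in S$ with all $cu_i\in S$, and let $V$ be spanned by $1,c,cu_1,\dots,cu_r$. For every nonzero $b\in S'$, the space $(bV)^k$ contains the elements
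$$(bc)^{k-a_1-\dots-a_r}(bcu_1)^{a_1}\cdots(bcu_r)^{a_r}\qquad(a_i\ge0,\ a_1+\dots+a_r\le k).$$
Their degrees $k\deg(bc)+(a_1,\dots,a_r)$ are distinct. So $\dim(bV)^k\ge\binom{k+r}{r}$, and $\Tdeg(S')\ge r$.
\end{proof}

\section{Primitive $\hc$-primes in $2\times n$ quantum matrices.}

We first state the criterion of Section 1 for quantum matrices. For two rows we then reduce it to a product of $2\times2$ matrices, and count.

\subsection{Quantum matrices and Cauchon diagrams.}

The algebra $\oqmn$ has generators $Y_{i,\alpha}$ ($1\le i\le m$, $1\le\alpha\le n$). For $i<j$ and $\alpha<\beta$, its relations are
$$\begin{array}{ll}
Y_{i,\alpha}Y_{i,\beta}=qY_{i,\beta}Y_{i,\alpha},\quad & Y_{i,\alpha}Y_{j,\alpha}=qY_{j,\alpha}Y_{i,\alpha},\\[1mm]
Y_{i,\beta}Y_{j,\alpha}=Y_{j,\alpha}Y_{i,\beta}, & Y_{i,\alpha}Y_{j,\beta}-Y_{j,\beta}Y_{i,\alpha}=(q-q^{-1})Y_{i,\beta}Y_{j,\alpha},
\end{array}$$
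where the first two hold in every row and every column respectively. The torus $\hc=(\K^*)^{m+n}$ rescales the rows and columns of $(Y_{i,\alpha})$. With the generators in lexicographic order, $\oqmn$ is a uniparameter CGL extension.

\begin{defn}
A \emph{Cauchon diagram} is a colouring of the squares of an $m\times n$ grid in black and white in which no black square has both a white square to its left in its row and a white square above it in its column.
\end{defn}

Cauchon \cite[Section 2.2 and Corollaire 3.2.1]{C2} proved that the subsets $w$ occurring in Theorem \ref{cauchon} are exactly the sets of black squares of Cauchon diagrams. So the $\hc$-primes are the ideals $J_C$, one for each Cauchon diagram $C$. The corresponding skew-symmetric matrix $A_C$ is indexed by the white squares. Its $(s,s')$ entry is $1$ if $s'$ lies to the right of $s$ in the same row or below $s$ in the same column, $-1$ if the same holds with $s$ and $s'$ exchanged, and $0$ otherwise. Proposition \ref{split} now gives the criterion of \cite[Theorem 2.1]{BLN}.

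\begin{thm}\label{criterion}
The ideal $J_C$ of $\oqmn$ is primitive if and only if $\ker A_C=0$.
\end{thm}

The Pfaffian form of the criterion in \cite{BLN} is equivalent, because $\det A_C$ is the square of the Pfaffian.

\subsection{Columns as symmetries of a square.}

From now on $m=2$. We name each of the four possible columns by a matrix, as follows.
$$\begin{array}{c|c|c|c}
\text{both black}&\text{only upper white}&\text{only lower white}&\text{both white}\\ \hline
\rule{0pt}{8mm}
I=\begin{pmatrix}1&0\\0&1\end{pmatrix}&
U=\begin{pmatrix}-1&0\\0&1\end{pmatrix}&
L=\begin{pmatrix}1&0\\0&-1\end{pmatrix}&
W=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\end{array}$$
A diagram $C$ is then a word $g_1\cdots g_n$ in the letters $I,U,L,W$. We write $g(C)$ for the product of these matrices.

\begin{lem}\label{transfer}
The kernel of $A_C$ is isomorphic to $\{v\in\Q^2 : v\,g(C)=-v\}$. Hence $J_C$ is primitive if and only if $-1$ is not an eigenvalue of $g(C)$.
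\end{lem}

\begin{proof}
View a vector indexed by the white squares as an upper row $x\in\Q^n$ and a lower row $y\in\Q^n$ that vanish on the black squares. For arbitrary $x\in\Q^n$ and $0\le j\le n$, put $\xi_j=\sum_{i>j}x_i-\sum_{i\le j}x_i$. Then
$$\xi_{j-1}-\xi_j=2x_j,\qquad \xi_{j-1}+\xi_j=2\Big(\sum_{i>j}x_i-\sum_{i<j}x_i\Big),\qquad \xi_n=-\xi_0 .$$
The map $x\mapsto\xi$ is injective by the first identity, so it is an isomorphism onto the $n$-dimensional space of sequences with $\xi_n=-\xi_0$. Define $\eta$ from $y$ in the same way.

The kernel of $A_C$ is cut out by one equation for each square. In column $j$ these are:
$$\begin{array}{lll}
\text{upper black:}& x_j=0, & \text{i.e. }\ \xi_j=\xi_{j-1};\\[1mm]
\text{lower black:}& y_j=0, & \text{i.e. }\ \eta_j=\eta_{j-1};\\[1mm]
\text{upper white:}& \sum_{i>j}x_i-\sum_{i<j}x_i+y_j=0,\quad & \text{i.e. }\ \xi_j-\eta_j=-\xi_{j-1}-\eta_{j-1};\\[1mm]
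\text{lower white:}& \sum_{i>j}y_i-\sum_{i<j}y_i-x_j=0, & \text{i.e. }\ \xi_j+\eta_j=\xi_{j-1}-\eta_{j-1}.
\end{array}$$
For a column $I$, $U$, $L$ or $W$, the two equations say that $(\xi_j,\eta_j)$ is respectively
$$(\xi_{j-1},\eta_{j-1}),\qquad(-\xi_{j-1},\eta_{j-1}),\qquad(\xi_{j-1},-\eta_{j-1}),\qquad(-\eta_{j-1},\xi_{j-1}).$$
In every case $(\xi_j,\eta_j)=(\xi_{j-1},\eta_{j-1})g_j$. A solution is therefore determined by $v=(\xi_0,\eta_0)$, and the only constraint left is $v\,g(C)=(\xi_n,\eta_n)=-v$. The last assertion follows from Theorem \ref{criterion}.
\end{proof}

\subsection{Enumeration of the primitive $\hc$-primes.}

\begin{thm}[{\cite[Theorem 2.6]{BLN}}]\label{main}
For every $n\ge1$, the algebra $\oqtwo$ has exactly
$$\frac{3^{n+1}-2^{n+1}+(-1)^{n+1}+2}{4}$$
primitive $\hc$-prime ideals.
\end{thm}

\begin{proof}
A word is a Cauchon diagram exactly when no $U$ occurs to the right of an $L$ or a $W$. Deleting the letters $I$ affects neither this condition nor the product. What remains is a \emph{reduced word}: a string of $U$'s followed by a string in $L$ and $W$, either of which may be empty. The number of reduced words of length $k$ is
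$$c_k=1+2+\dots+2^k=2^{k+1}-1.$$
Call a word \emph{good} if its product does not have the eigenvalue $-1$, and let $f(k)$ be the number of good reduced words of length $k$. Thus $f(0)=1$.

The four products $LL$, $WW$, $LW$, $WL$ are the four elements of the group
$$G=\left\{\pm I,\ \pm\begin{pmatrix}0&1\\1&0\end{pmatrix}\right\}.$$
Since $U=-L$, every reduced word of even length has its product in $G$. The only good element of $G$ is $I$.

\medskip
\noindent\emph{Odd $k$.} The word $U^k$ is not good. Every other reduced word of length $k$ is an arbitrary reduced word of length $k-1$, with product $h\in G$ say, followed by $L$ or $W$. One of $hL$ and $hW$ is $\pm W$, which is good, and the other is $\pm L$, which is not. Hence
$$f(k)=c_{k-1}=2^k-1.$$

\noindent\emph{Even $k\ge2$.} Of the words $U^k$, $U^{k-1}L$ and $U^{k-1}W$, only the first has product $I$. Every other reduced word of length $k$ is an arbitrary reduced word of length $k-2$, with product $h\in G$ say, followed by $LL$, $WW$, $LW$ or $WL$. Exactly one of these four endings equals $h^{-1}$. Hence
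$$f(k)=1+c_{k-2}=2^{k-1}.$$

A reduced word of length $k$ comes from $\binom nk$ Cauchon diagrams with $n$ columns. By Lemma \ref{transfer} and the binomial theorem, the number of primitive $\hc$-primes is
\begin{align*}
\sum_{k=0}^n\binom nk f(k)
&=1+\sum_{k\text{ odd}}\binom nk(2^k-1)+\sum_{k\ge2\text{ even}}\binom nk2^{k-1}\\
&=1+\left(\frac{3^n-(-1)^n}{2}-2^{n-1}\right)+\frac{3^n+(-1)^n-2}{4}\\
&=\frac{3^{n+1}-2^{n+1}+(-1)^{n+1}+2}{4}.\qedhere
\end{align*}
\end{proof}

\begin{cor}
As $n\to\infty$, the fraction of the $\hc$-primes of $\oqtwo$ that are primitive converges to $3/8$.
\end{cor}

\begin{proof}
There are $\sum_k\binom nk c_k=2\cdot3^n-2^n$ $\hc$-primes in all. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Data and examples.}

For $n=2$, the five primitive diagrams are $II$, $IW$, $WI$, $UU$ and $LL$. The all-white diagram has product $W^n$, so it gives a primitive ideal exactly when $n\not\equiv2\pmod4$. The first values of the count, shown below, agree with those computed in \cite{BLN}.

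\begin{center}
\begin{tabular}{|l|r|r|r|r|r|r|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$f(n)$ & 1 & 2 & 7 & 8 & 31 & 32\\
primitive $\hc$-primes in $\oqtwo$ & 2 & 5 & 17 & 53 & 167 & 515\\ \hline
\end{tabular}
\end{center}

\end{document}
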